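\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\boldS}{\mathbf{S}}
\allowdisplaybreaks

\begin{document}

\title[Failure of spatial $C^1$ estimates]{Failure of spatial $C^1$ estimates for nonstationary $p$-Stokes and $p$-Navier--Stokes equations in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct solutions of the unforced three-dimensional $p$-Stokes equations which are smooth for $t<0$ and have bounded gradient, but whose strain rate and vorticity lose every spatial modulus of continuity as $t\nearrow0$. This is done for all sufficiently large $p$, for all $p$ sufficiently close to $1$, and for the Prandtl--Eyring law. For the nondegenerate laws, the same holds in the presence of convection. Thus the pressure-free interior regularity theory of Newtonian fluids does not extend to power-law fluids.
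\end{abstract}

\maketitle

\section{Introduction}

We study the Stokes equations with shear-dependent viscosity
\begin{equation}\label{eq:stokes}
\partial_tu-\Div\boldS(\E u)+\nabla\pi=0,\qquad \Div u=0,
\end{equation}
and the corresponding Navier--Stokes equations
\begin{equation}\label{eq:ns}
\partial_tu+(u\cdot\nabla)u-\Div\boldS(\E u)+\nabla\pi=0,\qquad \Div u=0,
\end{equation}
in three space dimensions. The strain rate $\E u$ is the symmetric part of $Du$, and the stress has the form $\boldS(E)=\mu(|E|^2)E$. The viscosity is given by the power law
\begin{equation}\label{eq:power}
\mu(s)=(\delta+s)^{(p-2)/2},\qquad 1<p<\infty,\quad\delta\ge0,
\end{equation}
or by the Prandtl--Eyring law
\begin{equation}\label{eq:eyring}
\mu(s)=\frac{\arsinh\sqrt s}{\sqrt s}.
\end{equation}
These are standard models of generalized Newtonian fluids. The mathematical theory of such fluids goes back to Ladyzhenskaya \cite{L67}; see also \cite{FS00}.

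We first recall the Newtonian case. Every field $c(t)\nabla H(x)$ with $H$ harmonic is a solution, so a local solution need not be continuous in time. Serrin \cite{S62} showed that this does not affect regularity in space: all spatial derivatives of a bounded weak solution are locally bounded, with no assumption on the pressure. Dong and Kwon \cite{DK} proved a result of this kind for Stokes equations whose viscous term is $D_i(a^{ij}D_ju)$. If $a^{ij}$ has Dini mean oscillation in $x$, then for every weak solution in $L_\infty L_2\cap L_2H^1$, the gradient is locally bounded and has a spatial modulus of continuity independent of $t$, and the vorticity is continuous in $(t,x)$. Non-Newtonian fluids are one motivation of their work. This leads to the question whether the same conclusions hold for \eqref{eq:stokes} and \eqref{eq:ns}.

There are reasons to expect that they do. The stress depends on $\E u$ in the same way as the flux of the $p$-Laplace system depends on $Du$. For that system, H\"older continuity of the gradient is due to Uhlenbeck \cite{U77} in the elliptic case and to DiBenedetto and Friedman \cite{DF85} in the parabolic case; see \cite{D93} for bounded solutions and all $p>1$. For planar fluids with smooth data, H\"older continuity of $Du$ has been proved under various assumptions on the growth of the stress \cite{LS99,KMS02,K05}. In three dimensions, there are partial regularity theorems such as that of Seregin \cite{S99}, but to our knowledge everywhere regularity has been neither proved nor disproved. It is open even for the stationary symmetric $p$-Laplace system, for which Iandoli, Sciunzi, Spadaro, and Vuono \cite{ISSV} recently obtained $C^{1,\alpha}$ estimates when $p$ is near $2$.

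In this paper, we answer the question for \eqref{eq:stokes} and \eqref{eq:ns} in the negative. We construct solutions on $(-\infty,0)\times\R^3$ which are smooth and uniformly Lipschitz in $x$, and for which the oscillation of the strain rate and of the vorticity stays bounded below on balls shrinking to a point as $t\nearrow0$. The precise statements are Theorems \ref{thm:A} and \ref{thm:B}. Each solution is the sum of a shear flow and a linear potential flow which oscillates in time. Such a potential flow is harmless in the linear theory. Here it changes the viscosity felt by the shear flow and drives a cascade to small scales.

Singular solutions are known for other elliptic and parabolic systems. We mention the minimizers of \v Sver\'ak and Yan \cite{SY02}, the spiraling self-similar solutions of linear parabolic equations found by Mooney \cite{M18}, and, closest to our reduced problem, the examples of Auscher, Egert, and Kosmala \cite{AEK} in one space dimension. In those works, the integrand or the coefficients are built to fit a chosen solution. In our problem the nonlinearity is prescribed, and the only freedom besides the initial datum is a function of time.

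\subsubsection*{Outline of the proofs}
An ansatz in the spirit of Craik and Criminale \cite{CC86} reduces both systems to
\[
v_t=\big(\sigma(v_z+b(t))\big)_z,\qquad v(t,z)\in\R^2,\quad z\in\R,
\]
where $\sigma(y)=\mu(|y|^2)y$ and the shift $b$ is at our disposal. We look for a cycle which reproduces a bump in $v_z$ at a smaller scale without loss of height. The cycle has two stages.

In the \emph{nonlinear stage}, the shift is chosen so that diffusion is fast where $v^1_z$ lies below a small negative threshold, and slow elsewhere. As in the mesa problem \cite{EHKO,CF87}, the evolution is then close to the solution of an obstacle problem. It erodes the bump from both sides and leaves a narrow core with sharp edges and unchanged height.

In the \emph{linear stage}, the shift is very large, and the equation is close to a heat equation for one component of $v$, in a direction which we choose. Products of such flows violate the maximum principle. Two of them raise the center of a sharp bump by a Gibbs-type overshoot. A longer product turns the core through a right angle with almost no loss and leaves larger scales unturned, so that they can be damped. This use of many nearby projections is familiar from quantum measurement \cite{AV80}.

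Each cycle leaves a small remainder which does not decay at infinity. Because of the rotation, these remainders have a bounded sum. The Schauder--Tychonoff theorem then yields a profile which is reproduced exactly, and hence a discretely self-similar solution.

\subsubsection*{Organization}
Section \ref{sec:results} contains the notation and the main theorems. The reduced system and its basic estimates are given in Section \ref{sec:prelim}. Sections \ref{sec:linear} and \ref{sec:nonlinear} treat the two stages, and the theorems are proved in Section \ref{sec:proof}. Solvability of the reduced system and the approximation of the linear stage are deferred to Appendices \ref{app:solv} and \ref{app:approx}.

\section{Notation and main results}\label{sec:results}

\subsection{Notation}
We write $Q_r=(-r^2,0)\times B_r$ and $\omega=\nabla\times u$. The letter $N$ stands for a positive constant which may change from line to line, and subscripts indicate additional dependence. We write $a\approx b$ if $N^{-1}a\le b\le Na$. Components of vectors carry upper indices.

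In $\R^2$, let $J$ be the rotation with $Je_1=e_2$, and let $P_\varphi$ be the orthogonal projection onto the span of $\nu_\varphi=(\cos\varphi,\sin\varphi)$. For functions on $\R$, set
\[
G_s=e^{s\partial_z^2},\qquad (Z_rf)(z)=r^{-1}f(rz),\qquad \hat f(\xi)=\int_\R e^{-iz\xi}f(z)\,dz .
\]
With the weight $\rho(z)=(1+z^2)^{-1/4}$, we define
\[
\|f\|_k=\max_{0\le j\le k}\|f^{(j)}/\rho\|_{L_\infty(\R)},\qquad
|f|_\zeta=\Big(\int_\R|f|^2e^{-|z-\zeta|}\,dz\Big)^{1/2},\qquad
\|f\|_*=\sup_{\zeta\in\R}\frac{|f|_\zeta}{\rho(\zeta)}.
\]
Then $\|f\|_*\le N\|f\|_0$ and $\|f\|_0\le N(\|f\|_*+\|f'\|_*)$. Each $Z_r$ is bounded in these norms, and convolution with a Schwartz function is bounded from $\|\cdot\|_*$ to every $\|\cdot\|_k$. Finally, $\X$ is the space of odd functions $v\in C^{2,1}_{\rm loc}(\R;\R^2)$ with
\[
\|v\|_\X=\|v'\|_{L_\infty}+\|v''\|_1<\infty .
\]

\subsection{Main results}
Our first theorem concerns the equations without convection.

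\begin{theorem}\label{thm:A}
There exist $1<p_0<2<p_1<\infty$ with the following property. Let $\mu$ be given by \eqref{eq:power} with $\delta\ge0$ and $p\in(1,p_0]\cup[p_1,\infty)$, or by \eqref{eq:eyring}. Then \eqref{eq:stokes} has a solution $(u,\pi)\in C^\infty((-\infty,0)\times\R^3)$ such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|u|\le N|x|$, $|Du|\le N$, and $|\pi|\le N(1+|t|^{-1})|x|^2$ in $(-\infty,0)\times\R^3$;
\item there are $c_0>0$, $t_k\nearrow0$, and $x_k\to0$ such that for all $k$,
\[
|\E u(t_k,x_k)-\E u(t_k,0)|\ge c_0,\qquad |\omega(t_k,x_k)-\omega(t_k,0)|\ge c_0 .
\]
\end{enumerate}
\end{theorem}

For the nondegenerate laws, convection can be included.

\begin{theorem}\label{thm:B}
Let $\mu$ be given by \eqref{eq:power} with $\delta>0$ and $p\in(1,p_0]\cup[p_1,\infty)$, or by \eqref{eq:eyring}. Then \eqref{eq:ns} has a solution $(u,\pi)\in C^\infty((-\infty,0)\times\R^3)$ with the properties \textnormal{(i)} and \textnormal{(ii)} of Theorem \ref{thm:A}.
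\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item These are bounded weak solutions in $Q_1$ with bounded gradient. In no cylinder $Q_r$ does $Du$ have a spatial modulus of continuity independent of $t$, and $\omega$ has no limit at the origin. Hence the conclusions of \cite{S62}, \cite{DK}, and \cite{DF85} on continuity of the gradient all fail for these fluids.
\item The singularity is not caused by degeneracy or by growth at infinity. The values of $\E u$ stay in a compact set on which $\boldS$ is smooth and uniformly elliptic. Taking $\delta>0$ and changing $\mu(s)$ for large $s$, we also obtain examples for smooth scalar viscosities with $N^{-1}I\le D\boldS\le NI$ everywhere.
\item The theorems concern interior regularity, in the setting of \cite{S62,DK}, where nothing is assumed about the pressure. Our pressure is of size $|t|^{-1}$, and the potential part of $u$ has no limit as $t\nearrow0$. We do not claim blow-up for an initial-boundary value problem with smooth data, nor the existence of stationary singular solutions. We have not estimated $p_0$ and $p_1$.
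\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{The reduced system}
Let $\mu_1$ be the law \eqref{eq:power} with $\delta=1$ or the law \eqref{eq:eyring}, and put
\[
\sigma(y)=\mu_1(|y|^2)y,\qquad y\in\R^2 .
\]
This map is smooth and commutes with orthogonal transformations, and $D\sigma$ is symmetric and positive definite. We say that a statement holds \emph{for all extreme $\sigma$} if it holds for \eqref{eq:eyring}, and for the power law whenever $p$ or $1/(p-1)$ exceeds a threshold depending only on the parameters fixed before.

Both theorems will follow from the next result.

\begin{proposition}\label{prop:main}
For all extreme $\sigma$, there are $r\in(0,1)$ and smooth functions $b:(-\infty,0)\to\R^2$ and $v:(-\infty,0)\times\R\to\R^2$ such that
\begin{equation}\label{eq:reduced}
v_t=\big(\sigma(v_z+b(t))\big)_z
\end{equation}
and
\begin{equation}\label{eq:dss}
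v(r^2t,rz)=rJv(t,z),\qquad b(r^2t)=Jb(t).
\end{equation}
Moreover, $v$ is odd in $z$, $v_z$ is bounded, and $v_z(t_0,\cdot)$ is not constant for some $t_0<0$.
\end{proposition}

It is convenient to allow an amplitude $\gamma>0$ and to work with
\begin{equation}\label{eq:gamma}
v_t=\gamma^{-1}\big(\sigma(\gamma v_z+b(t))\big)_z,
\end{equation}
which is \eqref{eq:reduced} for $\gamma v$. On an interval where $b$ is constant, a linear change of time turns \eqref{eq:gamma} into
\begin{equation}\label{eq:Sigma}
v_t=(\Sigma(v_z))_z,\qquad \Sigma(y)=c\,\big(\sigma(\gamma y+b)-\sigma(b)\big),
\end{equation}
with any prescribed $c>0$.

\subsection{Basic estimates}
The following estimate uses no lower bound on the ellipticity. This will make it uniform in $p$.

\begin{lemma}\label{lem:stab}
Let $\Sigma(t,y)$ be smooth with $D_y\Sigma$ symmetric. Let $v$ and $\tilde v$ be odd classical solutions of
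\[
v_t=(\Sigma(t,v_z))_z,\qquad \tilde v_t=(\Sigma(t,\tilde v_z))_z+g .
\]
Suppose that $v_z$ and $\tilde v_z$ take values in a bounded convex set on which $0\le D_y\Sigma\le\Lambda I$. Then for all $\zeta\in\R$,
\[
|(v-\tilde v)(t)|_\zeta\le e^{\Lambda t}\Big(|(v-\tilde v)(0)|_\zeta+\int_0^t|g(s)|_\zeta\,ds\Big).
\]
If $\Sigma$ does not depend on $t$, then also
\begin{equation}\label{eq:vt}
\|v_t(t)\|_*\le\Lambda e^{\Lambda t}\|v_{zz}(0)\|_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=v-\tilde v$ and $X=\Sigma(t,v_z)-\Sigma(t,\tilde v_z)$. Then $X=\bar aw_z$ with a symmetric matrix $0\le\bar a\le\Lambda I$, so $|X|^2\le\Lambda X\cdot w_z$. Integration by parts gives
\[
\frac12\frac d{dt}|w|_\zeta^2\le\int\big(-\Lambda^{-1}|X|^2+|X||w|+|g||w|\big)e^{-|z-\zeta|}\,dz\le\Lambda|w|_\zeta^2+|g|_\zeta|w|_\zeta ,
\]
which proves the first estimate. In the autonomous case, apply it first with $\tilde v=v(0)$ and then with $\tilde v=v(\cdot+s)$. This gives $|v(t+s)-v(t)|_\zeta\le s\Lambda e^{\Lambda(t+s)}|v_{zz}(0)|_\zeta$, and \eqref{eq:vt} follows.
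\end{proof}

The next lemma is proved in Appendix \ref{app:solv}.

\begin{lemma}\label{lem:solv}
For $v_0\in\X$, equation \eqref{eq:Sigma} has a unique global odd classical solution with $v(0)=v_0$ and bounded $v_z$. It is smooth for $t>0$ and satisfies
\begin{equation}\label{eq:maxpr}
|\gamma v_z+b|\le\|\gamma v_0'+b\|_{L_\infty}.
\end{equation}
For each $k$, the norm $\|v_{zz}(1)\|_k$ is bounded in terms of $k$, $\Sigma$, and $\|v_0\|_\X$.
\end{lemma}

\section{Estimating the gain in the linear stage}\label{sec:linear}

The operator
\[
A_{\varphi,s}=P_\varphi+(I-P_\varphi)G_s
\]
diffuses the component orthogonal to $\nu_\varphi$ and leaves the other component unchanged. Let $\theta,\tau,R>0$ and $n\in\mathbb N$ be parameters to be fixed below, and let $\alpha=\pi/(2n)$. For $L\ge1$ and $\lambda\in(0,1)$, put $\vartheta=\arccos\sqrt\lambda$ and
\begin{equation}\label{eq:M}
\M_{L,\lambda}=G_\tau\,A_{\pi/2,L^2}\,\big(A_{n\alpha,R^2}\cdots A_{2\alpha,R^2}A_{\alpha,R^2}\big)\,A_{0,L^2}\,\big(A_{\pi/6,\theta}A_{-\pi/6,\theta}\big)\,A_{0,L^2}A_{\vartheta,L^2}A_{0,L^2}.
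\end{equation}
Direct computation gives
\[
P_0P_\vartheta P_0=\lambda P_0,\qquad
P_0A_{\pi/6,\theta}A_{-\pi/6,\theta}P_0=\big(\tfrac38+\tfrac34G_\theta-\tfrac18G_{2\theta}\big)P_0 .
\]
Define the polynomial
\[
q(s)=e_2\cdot\big(P_{n\alpha}+s(I-P_{n\alpha})\big)\cdots\big(P_\alpha+s(I-P_\alpha)\big)e_1
\]
and the scalar operator
\[
\F=G_\tau\,q(G_{R^2})\big(\tfrac38+\tfrac34G_\theta-\tfrac18G_{2\theta}\big).
\]
Expanding the factors $A_{\varphi,L^2}$ in \eqref{eq:M}, we obtain
\begin{equation}\label{eq:split}
\M_{L,\lambda}v=\lambda(\F v^1)e_2+\M'_{L,\lambda}v,
\end{equation}
where $\M'_{L,\lambda}$ collects the terms containing at least one factor $G_{L^2}$.

Since $q(1)=0$, we can write $\F=\sum c_jG_{s_j}$ with $s_j>0$ and $\sum c_j=0$. The symbol of $\F$ is an even Schwartz function vanishing at $0$. Hence
\[
\F f=K*f''
\]
for an even Schwartz function $K$. Let $F(z)=\max(-1,\min(z,1))$. Our model profile is the odd Schwartz function
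\[
W_0=\F F=K(\cdot+1)-K(\cdot-1).
\]

\begin{proposition}\label{prop:filter}
The parameters $\theta,\tau,n,R$ can be chosen so that
\[
|K'|\le\tfrac45,\qquad W_0'(0)>1,\qquad \int_0^zW_0>0\quad\text{for all }z\in(0,\infty].
\]
\end{proposition}

\begin{proof}
Put $F_1=G_\tau(\frac38+\frac34G_\theta-\frac18G_{2\theta})F$. For $\tau=0$, we have
\[
F_1'(0)=1-\tfrac34\operatorname{erfc}\Big(\frac1{2\sqrt\theta}\Big)+\tfrac18\operatorname{erfc}\Big(\frac1{2\sqrt{2\theta}}\Big),
\]
which exceeds $1$ for small $\theta$. Fix such a $\theta$, and then a small $\tau>0$ for which still $F_1'(0)>1$. Since $F$ is odd and concave on $(0,\infty)$, the function $G_sF(z)$ is nonincreasing in $s$ for $z>0$. Therefore
\begin{equation}\label{eq:F1}
F_1(z)\ge G_{\tau+2\theta}F(z)\ge N^{-1}\min(z,1),\qquad z>0 .
\end{equation}

Next, $q(0)=\cos^n\alpha\to1$ as $n\to\infty$. Fix $n$ with $q(0)F_1'(0)>1$. For $s\in[0,1]$, the matrices $sI+(1-s)P_{j\alpha}$ have nonnegative entries, so $q\ge0$ on $[0,1]$.

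To estimate $K'$, expand the product defining $q$ by choosing $P_{j\alpha}$ or $s(I-P_{j\alpha})$ in each factor. Up to sign, each step contributes $\cos\alpha$ if the type of projection is kept and $\sin\alpha$ if it is changed. Since $e_1=\nu_0$ and $e_2=\nu_{n\alpha}$, only terms with an even number of changes survive. Thus the moduli of the coefficients of $q$ add up to at most
\[
\sum_{j\text{ even}}\binom nj\sin^j\alpha\,\cos^{n-j}\alpha\le\cosh\frac\pi2<2.51,
\]
and $\sum|c_j|\le\frac54\cdot2.51$. For $z>0$, the number $K'(z)=\int_0^zK''$ has the form $\sum c_ja_j$ with $a_j\in[0,\frac12]$. As $\sum c_j=0$, we get $|K'|\le\frac14\sum|c_j|<\frac45$ for every $R$.

It remains to choose $R$. In the rest of this proof, constants do not depend on $R$. Since $F_1'$ is integrable, $|W_0'-q(0)F_1'|\le N/R$. Hence $W_0'(0)>1$ for large $R$. By \eqref{eq:F1}, there is also $\kappa_0>0$ such that $W_0>0$ on $(0,\kappa_0R]$ for large $R$. For the remaining values of $z$, we use $\widehat{F_1'}(\xi)=2+O(\min(\xi^2,1))$ to write
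\[
\int_0^zW_0=\frac1\pi\int_0^\infty q(e^{-R^2\xi^2})\,\widehat{F_1'}(\xi)\,\frac{1-\cos z\xi}{\xi^2}\,d\xi=\frac{2R}\pi\,\mathcal I(z/R)+O(1),
\]
where
\[
\mathcal I(x)=\int_0^\infty\frac{q(e^{-\xi^2})}{\xi^2}(1-\cos x\xi)\,d\xi .
\]
The function $q(e^{-\xi^2})/\xi^2$ is nonnegative, integrable, and not identically zero. So $\mathcal I$ is continuous and positive on $(0,\infty)$, and it has a positive limit at infinity. It is therefore bounded below on $[\kappa_0,\infty)$, and the assertion follows for large $R$.
\end{proof}

From now on, $\theta,\tau,n,R$ are fixed, and constants may depend on them. The next proposition shows that \eqref{eq:gamma} reproduces $\M_{L,\lambda}$ to any accuracy, for a fixed $\sigma$. It is proved in Appendix \ref{app:approx}.

\begin{proposition}\label{prop:realize}
Fix $L\ge1$. The following holds for all extreme $\sigma$. Given $\gamma,H,\varepsilon_0>0$ and $b_0,b_1\in\R^2$, there are $T>0$ and a function $b_\lambda(t)$, smooth in $(\lambda,t)\in(0,1)\times[0,T]$, equal to $b_0$ near $t=0$ and to $b_1$ near $t=T$, with the following property. Let $v_0$ be odd, let $v_0'$ and all its derivatives be bounded, and let $\|v_0'\|_{L_\infty}+\|v_0''\|_4\le H$. Then \eqref{eq:gamma} with $b=b_\lambda$ has a smooth odd solution on $[0,T]$ with $v(0)=v_0$ and
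\[
\|v(T)-\M_{L,\lambda}v_0\|_3\le\varepsilon_0 .
\]
Moreover, $\|v(t)\|_\X$ is bounded independently of $t$, $\lambda$, and $v_0$.
\end{proposition}

\section{Estimating the erosion in the nonlinear stage}\label{sec:nonlinear}

By Proposition \ref{prop:filter}, we can fix $z_0,\eta\in(0,1)$ such that
\[
W_0'\ge1+2\eta\ \text{ on }[0,z_0],\qquad \int_0^zW_0\ge2\eta\ \text{ for }z\ge z_0 .
\]
For small $\ell>0$, let $\C$ be the set of odd functions $W\in C^{2,1}_{\rm loc}(\R)$ such that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\|W-W_0\|_3\le\eta$;
\item $\big|\int_0^z(W-W_0)\big|\le\eta$ for $0\le z\le\ell^{-3/2}$;
\item $|W'|\le\frac1{10}\ell^2$ on $[\ell^{-1/2},\ell^{-3/2}]$;
\item $|W'|\le\frac9{10}\ell^2$ on $[\ell^{-1/2},\infty)$.
\end{enumerate}
This set is convex and compact in $C^2_{\rm loc}$, and it contains $W_0$ if $\ell$ is small. We first show that $\C$ is invariant under an idealized cycle. We then compare the idealized erosion with the flow of \eqref{eq:Sigma}.

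\subsection{The obstacle problem}
In this subsection, constants are independent of $\ell$ and $W$, and $O(\ell^\infty)$ means $O(\ell^k)$ for every $k$.

\begin{proposition}\label{prop:ideal}
Let $\ell$ be sufficiently small. To each $W\in\C$ one can assign numbers $r\approx\ell$, $z_*\approx\ell^{-1}$, $\lambda\in(0,1)$, and an even function $U\in C^1(\R)$, with $r$ and $\lambda$ continuous in $W$, such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $0\le U\le N$. On the set $r<|z|<z_*$ we have $W'-U''=-\ell^2$. Outside this set, $U=0$ and $W'\ge-\frac9{10}\ell^2$.
\item Every odd $\tilde W$ with $\|\tilde W-\lambda\F Z_r(W-U')\|_3\le\ell^3$ belongs to $\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The function $U$ will be the difference between
\[
\Psi(z)=\int_0^zW+\tfrac12\ell^2z^2
\]
and its convex envelope. By (a), (b), and (d),
\begin{gather*}
1\le\Psi''\le N\ \text{ on }I_1=[0,z_0],\qquad \Psi''\ge\tfrac1{10}\ell^2\ \text{ on }I_2=[\ell^{-1/2},\infty),\\
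\eta\le\Psi-\tfrac12\ell^2z^2\le N\ \text{ on }[z_0,\ell^{-3/2}].
\end{gather*}
For $s>0$, let $m_i(s)=\min_{I_i}(\Psi(z)-s\ell z)$. Then $-s^2\ell^2/2\le m_1(s)\le0$, and $m_2-m_1$ is continuous and strictly decreasing. On $[z_0,\ell^{-3/2}]$, with $x=\ell z$, we have
\begin{equation}\label{eq:Psi}
\eta+\tfrac12x^2-sx\le\Psi(z)-s\ell z\le N+\tfrac12x^2-sx .
\end{equation}
For $s$ in a bounded set, \eqref{eq:Psi} and convexity show that the minimum over $I_2$ is attained at a point with $x\le N$. Hence $m_2(\sqrt\eta)\ge\eta/2$, whereas $m_2(s_1)\le-1$ for a large constant $s_1$. So there is a unique $s\in(\sqrt\eta,s_1)$ with $m_1(s)=m_2(s)=:m$.

Let $r\in I_1$ and $z_*\in I_2$ be the corresponding minimum points. They are unique, and so by compactness they depend continuously on $W$. From $\Psi'(r)=s\ell$ we get $r\approx\ell$. From $m\le0$ and \eqref{eq:Psi} we get $s\ell z_*\ge\eta$. Thus $z_*\approx\ell^{-1}$ and $\Psi'(z_*)=s\ell$. Between $I_1$ and $I_2$, \eqref{eq:Psi} gives $\Psi-s\ell z>0\ge m$. Therefore the even function defined for $z\ge0$ by
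\[
U=(\Psi-s\ell z-m)\,1_{[r,z_*]}
\]
has the properties in (i).

(ii) Write $w=W'$ and $Y=z_*/r\approx\ell^{-2}$, and set $\lambda=1/(w(r)+\ell^2)\in(0,1)$. Denoting the Dirac mass at $x$ by $\delta_x$, we have
\[
\big(Z_r(W-U')\big)''=\lambda^{-1}(\delta_{-1}-\delta_1)+g_1+(w(z_*)+\ell^2)(\delta_Y-\delta_{-Y})+g_3,
\]
where $g_1=rw'(r\,\cdot)1_{|z|<1}$ and $g_3=rw'(r\,\cdot)1_{|z|>Y}$. Convolving with $\lambda K$ gives
\[
W^\sharp:=\lambda\F Z_r(W-U')=W_0+E_1+E_2+E_3,
\]
with the terms in the same order.

The term $E_1=\lambda K*g_1$ is $O(\ell)$ in every Schwartz seminorm. By (c) and Proposition \ref{prop:filter},
\[
\|E_2\|_3\le N\ell^2Y^{1/2}\le N\ell,\qquad |E_2'|\le\tfrac{11}{10}\cdot\tfrac45\,\ell^2+O(\ell^\infty).
\]
Since $|g_3(z)|\le Nr\rho(rz)\le Nr^{1/2}\rho(z)$, we have $\|E_3\|_3\le N\ell^{1/2}$. On $[z_*,\infty)$, we know that $|w|\le\ell^2$ and $|w''|\le N\rho(z_*)\le N\ell^{1/2}$. Taylor's formula with step $\ell^{3/4}$ gives $|w'(z_*)|\le N\ell^{5/4}$. From
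\[
g_3'=r^2w''(r\,\cdot)1_{|z|>Y}+rw'(z_*)(\delta_Y+\delta_{-Y})
\]
we conclude that $|E_3'|\le N\ell^{9/4}$.

Finally, $E_2$, $E_3$, and their derivatives are $O(\ell^\infty)$ for $|z|\le\ell^{-3/2}$, while $W_0'$ and $E_1'$ are $O(\ell^\infty)$ for $|z|\ge\ell^{-1/2}$. Hence, for small $\ell$, the function $W^\sharp$ satisfies (a) and (b) with the bound $\eta/2$, (c) with the bound $\ell^2/20$, and (d) with the bound $0.89\,\ell^2$. These margins absorb any perturbation of size $\ell^3$ in $\|\cdot\|_3$.
\end{proof}

\subsection{Comparison with the reduced system}
Fix $\ell$ as in Proposition \ref{prop:ideal}, and let $M=\|W_0'\|_{L_\infty}+2$. If the vector $b$ in \eqref{eq:Sigma} is parallel to $e_1$, then
\[
\Sigma(se_1)=\phi(s)e_1,\qquad\text{where }\phi(0)=0\text{ and }\phi'>0 .
\]

\begin{lemma}\label{lem:choice}
For every $\varepsilon\in(0,\ell^2)$ there is $\Lambda$ such that, for all extreme $\sigma$, one can choose $c,\gamma>0$ and $b\in\R e_1$ in \eqref{eq:Sigma} with
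\begin{equation}\label{eq:phi}
\phi'\le\varepsilon\ \text{ on }[-\ell^2+\varepsilon,M],\qquad \phi(-\ell^2-\varepsilon)\le-1/\varepsilon,
\end{equation}
and
\begin{equation}\label{eq:Lambda}
\begin{gathered}
D\Sigma\le\Lambda I\ \text{ on }\mathcal B=\{y:|\gamma y+b|\le|b|+\gamma M\},\\
|D^2\Sigma(y)|\le\Lambda\ \text{ for }|y|\le M,\qquad \phi'\ge1/\Lambda\ \text{ on }[-M,M].
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ be a large number depending on $\varepsilon$ and $\ell$.

For large $p$, take $\gamma=1$, $b=-(p/a)e_1$, and $c=e^{-a\ell^2}/|\sigma(b)|$. As $p\to\infty$,
\[
\Sigma(y)\to e^{-a\ell^2}\big(1-e^{-ay^1}\big)e_1\quad\text{in }C^2_{\rm loc}(\R^2).
\]
The limit has $\phi'(s)=ae^{-a(s+\ell^2)}$, and it satisfies \eqref{eq:phi} with strict inequalities if $a$ is large. On $\mathcal B$, the norm of $D\Sigma$ is at most
\[
\frac{p-1}{|b|}\Big(\frac{1+(|b|+M)^2}{1+|b|^2}\Big)^{(p-2)/2}\le ae^{aM}.
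\]
Thus \eqref{eq:phi} and \eqref{eq:Lambda} hold for all large $p$, with $\Lambda$ independent of $p$.

For $p$ near $1$, take $c=\gamma=a$ and $b=a\ell^2e_1$. At $p=1$,
\[
\phi'(s)=a^2\big(1+a^2(s+\ell^2)^2\big)^{-3/2}\le a^{-1}|s+\ell^2|^{-3},
\]
and $\phi(-\ell^2-\varepsilon)/a\to-2$ as $a\to\infty$. So \eqref{eq:phi} holds with strict inequalities for large $a$, and all conditions hold uniformly for $p$ near $1$ by continuity.

For \eqref{eq:eyring}, take $c=\varepsilon^2$, $\gamma=a$, and $b=a\ell^2e_1$. Then $\phi'(s)\le\varepsilon^2/|s+\ell^2|$, and $\phi(-\ell^2-\varepsilon)\to-\infty$ as $a\to\infty$.
\end{proof}

Let $\Phi$ be the time-one map of \eqref{eq:Sigma} for this choice of $\Sigma$.

\begin{proposition}\label{prop:erosion}
Let $\varepsilon$ be sufficiently small, depending on $\ell$. For $W\in\C$ and $\|h\|_\X\le1$, the function $V=\Phi(We_1+h)-h$ can be written as
\[
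V=(W-U'-f_1')e_1+f_2,
\]
where
\[
\|f_1\|_0\le N_\ell\sqrt\varepsilon,\qquad \|f_2\|_*\le N_\Lambda\|h\|_\X,\qquad \|V\|_*\le N_\Lambda .
\]
The constants do not otherwise depend on $\sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1: the scalar flow.} By uniqueness and reflection symmetry, the solution with datum $We_1$ has the form $\mathcal W(t,z)e_1$, where $\mathcal W_t=(\phi(\mathcal W_z))_z$. The maximum principle gives $|\mathcal W_z|\le M-1$. We use the Baiocchi transform $\Upsilon=-\int_0^t\phi(\mathcal W_z)\,ds$. It satisfies $\mathcal W=W-\Upsilon_z$ and
\begin{equation}\label{eq:Ups}
\Upsilon_t=-\phi(W'-\Upsilon_{zz}),\qquad \Upsilon(0)=0 .
\end{equation}
We compare $\Upsilon$ with three barriers on $0\le t\le1$. All functions involved are bounded, are $C^1$ and piecewise $C^2$ in $z$, and have bounded second derivatives. The usual comparison principle therefore applies, with one-sided second derivatives at the four points where $U''$ jumps. Let $N_1$, depending only on $\ell$, be a bound on $\C$ for $1+\|W'\|_0+\|W'-U''\|_0$.

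Choose $0\le\chi\in C_0^\infty(\R)$ with $\chi''\le-1$ for $|z|\le\ell^{-3/2}$, and let
\[
\Upsilon_1=U+\sqrt\varepsilon\,\chi+N_1\varepsilon t\rho .
\]
By Proposition \ref{prop:ideal} (i), $W'-U''\ge-\ell^2$ everywhere, and $W'-U''\ge-\frac9{10}\ell^2$ for $|z|\ge\ell^{-3/2}$. So for small $\varepsilon$, the quantity $s=W'-\partial_z^2\Upsilon_1$ satisfies $s\ge-\ell^2+\varepsilon$ and $s\ge-N_1\rho$. By \eqref{eq:phi}, $-\phi(s)\le N_1\varepsilon\rho=\partial_t\Upsilon_1$. Hence $\Upsilon\le\Upsilon_1$.

For $\Upsilon_2=-N_1\varepsilon t\rho$, the quantity $s=W'-\partial_z^2\Upsilon_2$ is at most $\min(M,N_1\rho)$. Thus $-\phi(s)\ge\partial_t\Upsilon_2$, and $\Upsilon\ge\Upsilon_2$.

Finally, on $r\le z\le z_*$, let
\[
\Upsilon_3=U+\frac\varepsilon2(z^2-z_*^2)-N_1\varepsilon-\frac{1-t}\varepsilon .
\]
Here $W'-\partial_z^2\Upsilon_3=-\ell^2-\varepsilon$, so $\Upsilon_3$ is a subsolution of \eqref{eq:Ups} by \eqref{eq:phi}. For small $\varepsilon$ it is nonpositive at $t=0$, and it lies below $\Upsilon_2$ at $z=r$ and $z=z_*$. Hence $\Upsilon\ge\Upsilon_3$ on this interval.

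Since $\Upsilon$ is even, the three bounds show that $f_1=\Upsilon(1)-U$ satisfies $\|f_1\|_0\le N_\ell\sqrt\varepsilon$. Also, $\mathcal W(1)=W-U'-f_1'$.

\emph{Step 2: the perturbation.} By \eqref{eq:vt}, \eqref{eq:Lambda}, and the identity $\mathcal W_t=\phi'(\mathcal W_z)\mathcal W_{zz}$,
\[
\|\mathcal W(t)\|_*+\|\mathcal W_t(t)\|_*+\|\mathcal W_{zz}(t)\|_*\le N_\Lambda,\qquad 0\le t\le1 .
\]
The function $\tilde v=\mathcal We_1+h$ solves $\tilde v_t=(\Sigma(\tilde v_z))_z+g$, where
\[
|g|=\big|\big(\Sigma(\mathcal W_ze_1)-\Sigma(\mathcal W_ze_1+h')\big)_z\big|\le\Lambda|h'||\mathcal W_{zz}|+\Lambda|h''| .
\]
Thus $\|g(t)\|_*\le N_\Lambda\|h\|_\X$. Let $v$ be the solution of \eqref{eq:Sigma} with datum $We_1+h$. By \eqref{eq:maxpr} and $|\tilde v_z|\le M$, both $v_z$ and $\tilde v_z$ take values in $\mathcal B$. Lemma \ref{lem:stab} now gives the bound for $f_2=v(1)-\tilde v(1)$. The bound for $V=\mathcal W(1)e_1+f_2$ follows.
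\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

We first solve the linear equation which governs the accumulated remainder. Put $\rho_L(z)=\rho(z/L)$, so that $\rho\le\rho_L\le L^{1/2}\rho$. Expanding all factors in \eqref{eq:M}, we have
\begin{equation}\label{eq:expand}
\M_{L,\lambda}=\sum_iB_iG_{s_i},\qquad |B_i|\le1,\qquad \sum_iB_i=I,\qquad 0<s_i\le NL^2,
\end{equation}
with constant matrices $B_i$ and a fixed number of terms. The terms which make up $\M'_{L,\lambda}$ have $s_i\ge L^2$. Since $\rho_L(z-x)\le N\rho_L(z)/\rho_L(x)$, the Gaussian bounds give
\begin{align}
|g|\le\rho_L\quad&\Longrightarrow\quad|\M_{L,\lambda}g|\le N_0\rho_L,\label{eq:M1}\\
|g'|\le\rho_L\quad&\Longrightarrow\quad|\M_{L,\lambda}g-g|\le N_0L\rho_L,\label{eq:M2}\\
\|g\|_*\le1\quad&\Longrightarrow\quad|\partial_z^j\M'_{L,\lambda}g|\le N_0L^{-j}\rho_L,\quad j\le3,\label{eq:M3}
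\end{align}
where $N_0\ge1$ is independent of $L$, $\lambda$, and $\ell$.

\begin{lemma}\label{lem:tail}
Suppose that $N_0r^{1/2}\le\frac12$. Let $f$ be odd, with $|f^{(j)}|\le aL^{-j}\rho_L$ for $j=1,2,3$. Then the equation
\begin{equation}\label{eq:tail}
h=J^{-1}\M_{L,\lambda}Z_rh+f
\end{equation}
has a unique solution $h\in\X$, and $\|h\|_\X\le Na/L$.
\end{lemma}

\begin{proof}
Consider odd functions modulo linear ones, with the norm $\max_{j=2,3}\|L^jh^{(j)}/\rho_L\|_{L_\infty}$. Since $\rho_L(rz)\le r^{-1/2}\rho_L(z)$, \eqref{eq:M1} shows that $J^{-1}\M_{L,\lambda}Z_r$ has norm at most $\frac12$ on this space. On linear functions it acts as $J^{-1}$, and $I-J^{-1}$ is invertible. Hence \eqref{eq:tail} has a unique odd solution with $\|h''\|_1<\infty$, and
\[
|h^{(j)}|\le2aL^{-j}\rho_L,\qquad j=2,3 .
\]
In particular, $\|h''\|_1\le2aL^{-3/2}$.

To bound $h'$, differentiate \eqref{eq:tail} and apply \eqref{eq:M2} to $h'(r\,\cdot)$. This gives
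\[
|h'(z)-J^{-1}h'(rz)|\le NaL^{-1}\rho_L(z).
\]
Taking $z=0$, we find $|h'(0)|\le Na/L$. The bound on $h''$ then yields $|h'|\le Na/L$ on $[-L,L]$. For $|z|>L$, we iterate the inequality $|h'(z)|\le|h'(rz)|+NaL^{-1}\rho_L(z)$ until the argument enters $[-L,L]$. The values of $\rho_L$ that occur add up to at most $\sum_{i\ge0}r^{i/2}\le2$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Step 1: the return map.} Fix $\ell\le\frac12$ so small that Proposition \ref{prop:ideal} holds and $N_0r^{1/2}\le\frac12$ on $\C$. The remaining parameters will be chosen in the order
\[
\varepsilon\ \text{(which determines $\Lambda$)},\qquad \eta_1\in(0,\tfrac14),\qquad L,\qquad \sigma .
\]
The last choice only requires $\sigma$ to be extreme in the sense of Lemma \ref{lem:choice} and Proposition \ref{prop:realize}. The set
\[
\mathcal K=\C\times\{h\in\X:\|h\|_\X\le\eta_1\}
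\]
is nonempty, convex, and compact in $C^2_{\rm loc}$.

Let $\gamma$ and $b=b_0$ be given by Lemma \ref{lem:choice}. For $(W,h)\in\mathcal K$, let $r,\lambda,U$ be as in Proposition \ref{prop:ideal} and $V$ as in Proposition \ref{prop:erosion}. By Lemma \ref{lem:solv}, the functions $Z_r\Phi(We_1+h)=Z_r(V+h)$ satisfy the assumptions of Proposition \ref{prop:realize} with a common $H$. We apply that proposition with $b_1=Jb_0$ and $\varepsilon_0=L^{-3}$. The final state is
\begin{equation}\label{eq:final}
\M_{L,\lambda}Z_r(V+h)+f_3,\qquad \|f_3\|_3\le L^{-3}.
\end{equation}
Define
\[
\tilde W=\lambda\F Z_rV^1,\qquad f=J^{-1}\big(\M'_{L,\lambda}Z_rV+f_3\big),
\]
and let $\tilde h$ be the solution of \eqref{eq:tail} with this $f$.

\emph{Step 2: a fixed point.} By Proposition \ref{prop:erosion} and the smoothing property of $\F$,
\[
\|\tilde W-\lambda\F Z_r(W-U')\|_3\le N_\ell\big(\|f_1\|_0+\|f_2\|_*\big)\le N_\ell\sqrt\varepsilon+N_{\ell,\Lambda}\,\eta_1 .
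\]
Choose $\varepsilon$, and then $\eta_1$, so that the right-hand side is at most $\ell^3$. Then $\tilde W\in\C$ by Proposition \ref{prop:ideal} (ii). By \eqref{eq:M3}, Lemma \ref{lem:tail} applies with $a=N_{\ell,\Lambda}$. Thus $\|\tilde h\|_\X\le N_{\ell,\Lambda}/L\le\eta_1$ if $L$ is large. None of these choices depends on $\sigma$. Hence, for all extreme $\sigma$, the map $(W,h)\mapsto(\tilde W,\tilde h)$ sends $\mathcal K$ into itself.

This map is continuous. Indeed, along a convergent sequence in $\mathcal K$, the numbers $r,\lambda$ and the shifts $b_\lambda$ converge. By Lemma \ref{lem:stab}, the solutions in both stages converge in $L_{2,\rm loc}$. The uniform weighted bounds then give local convergence of $\tilde W$ and $f$. Every limit point of the functions $\tilde h$ solves the limiting equation \eqref{eq:tail}, whose solution is unique. By compactness of $\mathcal K$, the images converge in $C^2_{\rm loc}$.

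The Schauder--Tychonoff theorem gives a fixed point $(W,h)$. For it, \eqref{eq:split} and \eqref{eq:tail} show that the final state \eqref{eq:final} equals
\[
We_2+Jf+\M_{L,\lambda}Z_rh=J(We_1+h).
\]

\emph{Step 3: iteration.} Equation \eqref{eq:gamma} is invariant under the scaling $v\mapsto r^{-1}v(r^2t,rz)$, $b\mapsto b(r^2t)$. We undo the scaling in the second stage and join the two stages. This produces a smooth shift $b$ and a solution $v$ of \eqref{eq:gamma} on an interval $[0,T_*]$, with $v_z$ bounded, such that
\[
v(0)=We_1+h,\qquad Z_rv(T_*)=Jv(0).
\]
Moreover, $b=b_0$ near $0$ and $b=Jb_0$ near $T_*$.

Translate this interval to $[t_0,r^2t_0]$, where $t_0=-T_*/(1-r^2)$, and extend $v$ and $b$ to all $t<0$ by \eqref{eq:dss}. Since $\sigma$ commutes with $J$, each piece solves \eqref{eq:gamma}. The pieces match, and $b$ is constant near each junction. By Lemma \ref{lem:solv}, $v$ is smooth across the junctions. The scaling preserves $\sup|v_z|$. Finally,
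\[
v^1_z(t_0,0)\ge1-\eta_1>\tfrac34,\qquad |v_z(t_0,z)|\le\ell^2+\eta_1<\tfrac12\quad\text{for }z\ge\ell^{-1/2}.
\]
Thus $\gamma v$ and $b$ have all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $p_0$ and $p_1$ so that Proposition \ref{prop:main} holds for $p\in(1,p_0]\cup[p_1,\infty)$. There are $d\ge0$ and $a,\kappa>0$ such that
\[
\mu(2d^2+a^2s)=\kappa\mu_1(s)\qquad\text{for all }s\ge0 .
\]
Indeed, for \eqref{eq:power} with $\delta>0$, take $d=0$, $a^2=\delta$, and $\kappa=\delta^{(p-2)/2}$. For $\delta=0$, take $2d^2=a=\kappa=1$. For \eqref{eq:eyring}, take $d=0$ and $a=\kappa=1$.

We identify $\R^2$ with $\R^2\times\{0\}$. With $v$ and $b$ from Proposition \ref{prop:main}, put
\begin{gather*}
w(t,z)=\sqrt2\,a\,v(\kappa t/2,z),\qquad \beta(t)=\sqrt2\,a\,b(\kappa t/2),\\
\mathcal H(t,x)=\tfrac12x_3\,\beta(t)\cdot x+d\,x_1x_2,
\end{gather*}
and define
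\begin{equation}\label{eq:u}
u=\nabla\mathcal H+w(t,x_3),\qquad \pi=-\partial_t\mathcal H .
\end{equation}
Since $\mathcal H$ is harmonic, $\Div u=0$. Up to symmetry, the only nonzero entries of $\E u$ are $(\E u)^{12}=d$ and $(\E u)^{i3}=\frac12(w_z+\beta)^i$ for $i=1,2$. Thus $|\E u|^2=2d^2+a^2|v_z+b|^2$, the stress depends only on $(t,x_3)$, and
\[
\Div\boldS(\E u)=\frac\kappa2\sqrt2\,a\,\big(\sigma(v_z+b)\big)_z=w_t .
\]
This proves \eqref{eq:stokes}.

By \eqref{eq:dss}, $|b|\le N$ and $|b'|\le N/|t|$. Since $u(t,0)=0$ and $v_z$ is bounded, we obtain (i). Choose $z_1$ with $v_z(t_0,z_1)\ne v_z(t_0,0)$, and let $t_k=2r^{2k}t_0/\kappa$ and $x_k=r^kz_1e_3$ for $k\ge1$. By \eqref{eq:dss}, the quantity $|w_z(t_k,r^kz_1)-w_z(t_k,0)|$ is positive and independent of $k$. Since $\omega=e_3\times w_z$, assertion (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Now $d=0$. Let $(u,\pi)$ be given by \eqref{eq:u}, with the space variable called $y$. Then
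\[
u=\Omega(t)y+\bar w(t,y_3),\qquad \Omega y=\tfrac12\big((\beta\cdot y)e_3-y_3\beta\big),\qquad \bar w=w+y_3\beta,
\]
and the matrix $\Omega$ is skew-symmetric. Let $\mathcal O(t)\in SO(3)$ solve $\mathcal O'=\mathcal O\Omega$ with $\mathcal O(-1)=I$, and set
\[
\tilde u(t,x)=\mathcal O(t)u(t,y),\qquad y=\mathcal O(t)^Tx .
\]
Then $\Div\tilde u=0$. Since $\partial_ty=-\Omega y$ and $(\bar w\cdot\nabla)\bar w=0$,
\[
\mathcal O^T\big(\partial_t\tilde u+(\tilde u\cdot\nabla)\tilde u\big)=\partial_tu+\Omega u+(\bar w\cdot\nabla)u=\partial_tu+\Omega^2y+2\Omega\bar w .
\]
The last two terms are gradients, because $\Omega^2$ is symmetric and $2\Omega\bar w=(\beta\cdot\bar w)e_3$. The stress law is invariant under rotations. Therefore $\tilde u$ solves \eqref{eq:ns} with the pressure
\[
\tilde\pi(t,x)=\pi(t,y)+\tfrac12|\Omega y|^2-\int_0^{y_3}\beta(t)\cdot\bar w(t,z)\,dz .
\]
Properties (i) and (ii) are inherited from $(u,\pi)$, with $x_k$ replaced by $\mathcal O(t_k)x_k$.
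\end{proof}

\appendix

\section{Solvability of the reduced system}\label{app:solv}

We use the classical Schauder theory for parabolic systems \cite[Chapter VII]{LSU} in the following form. If $a\in C^{1/4,1/2}_{t,z}([0,T]\times\R)$ is symmetric and uniformly positive definite, then the Cauchy problem for $\partial_t-a\partial_z^2$, with right-hand side in $C^{1/4,1/2}_{t,z}$ and datum in $C^{2,1/2}$, has a unique solution in $C^{5/4,5/2}_{t,z}$. The corresponding global, interior, and higher-order estimates hold.

Let $\Sigma(t,y)$ be smooth, with $D_y\Sigma$ symmetric and positive definite, and let $v_0\in\X$. The contraction principle, applied to $v-v_0$, gives a unique local classical solution of $v_t=D_y\Sigma(t,v_z)v_{zz}$. It is odd by uniqueness, and it is smooth for $t>0$. It is smooth up to $t=0$ if all derivatives of $v_0'$ are bounded. It can be continued as long as $v_z$ stays bounded in $C^{1/4,1/2}_{t,z}$.

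\begin{proof}[Proof of Lemma \ref{lem:solv}]
Put $y=\gamma v_z+b$ and $S=\sigma(y)$. Then $y_t=c\gamma S_{zz}$, and hence
\[
\partial_t|y|^2=\frac{2c\gamma}{\mu_1(|y|^2)}\,S\cdot S_{zz}\le\frac{c\gamma}{\mu_1(|y|^2)}\,\partial_z^2|S|^2 .
\]
Since $|S|^2$ is a smooth function of $|y|^2$ with positive derivative, the maximum principle for $|S|^2$ gives \eqref{eq:maxpr}. In particular, $a=D\Sigma(v_z)$ is bounded and uniformly positive definite.

By \eqref{eq:vt}, the functions $v_t$ and $v_{zz}=a^{-1}v_t$ are bounded in $\|\cdot\|_*$ on bounded time intervals. So $v_z$ is uniformly $\frac12$-H\"older continuous in $z$. The inequality $\|f'\|_{L_\infty}\le N\|f\|_{L_2}^{1/4}\|f\|_{H^2}^{3/4}$ on unit intervals, applied to $f=v(t)-v(s)$, shows that $v_z$ is uniformly $\frac14$-H\"older continuous in $t$. Thus the solution is global. Uniqueness follows from Lemma \ref{lem:stab}.

By the interior estimates, all derivatives of $a$ are bounded for $\frac12\le t\le1$. The function $X=v_t$ solves $X_t=(aX_z)_z$. Hence each derivative of $X$ at $(1,\zeta)$ is bounded by a constant times the $L_2$ norm of $X$ on $(\frac12,1)\times(\zeta-1,\zeta+1)$, which is at most $N\rho(\zeta)$. The bound for $\|v_{zz}(1)\|_k$ follows from $v_{zz}=a^{-1}X$.
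\end{proof}

\section{Approximation of the linear stage}\label{app:approx}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
\emph{Step 1: an energy estimate.} Let $v$ be a smooth solution of $v_t=(\Sigma(t,v_z))_z$ as in Appendix \ref{app:solv}, and set
\[
E(t)=\sum_{j=2}^6\|\partial_z^jv(t)\|_*^2 .
\]
Then $\|v_{zz}\|_3\le NE^{1/2}$. Assume that $\|v_z(0)\|_{L_\infty}+E(0)^{1/2}\le H_1$, and that for $|y|\le2H_1+1$,
\[
\iota I\le D_y\Sigma\le\Lambda_1I,\qquad |D_y^j\Sigma|\le\beta\quad(2\le j\le6),
\]
with positive constants $\iota,\Lambda_1,\beta$. Differentiating the equation $j$ times gives
\[
\partial_t\partial_z^jv=\big(D_y\Sigma\,\partial_z^{j+1}v+R_j\big)_z .
\]
Here $R_j$ is a sum of terms $D_y^m\Sigma(\partial_z^{i_1}v,\dots,\partial_z^{i_m}v)$ with $m\ge2$, $i_k\ge2$, and $\sum(i_k-1)=j$. For $j\le6$, each term has at most one factor of order six and none of higher order. Hence $\|R_j\|_*\le N\beta(1+E)^3$. Testing with $\partial_z^jv\,e^{-|z-\zeta|}$ and using Young's inequality, we get
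\[
\frac d{dt}|\partial_z^jv|_\zeta^2\le N\Lambda_1|\partial_z^jv|_\zeta^2+N\iota^{-1}|R_j|_\zeta^2 .
\]
Consequently, as long as $|v_z|\le2H_1+1$,
\begin{equation}\label{eq:energy}
E(t)\le Ne^{N\Lambda_1t}\Big(E(0)+\frac{\beta^2}\iota\int_0^t(1+E)^6\,ds\Big).
\end{equation}

\emph{Step 2: a large constant shift.} Given $\varphi$, let $b=BJ\nu_\varphi$ if $p>2$, and let $b=B\nu_\varphi$ in the other two cases. Computing the radial and tangential eigenvalues, we find
\[
D\sigma(b)=c_B\,a_B,\qquad a_B=I-P_\varphi+\iota_BI,
\]
where $c_B,\iota_B>0$ do not depend on $\varphi$. As $B\to\infty$,
\[
\iota_B\to\frac1{p-2}\ \ (p>2),\qquad \iota_B\to\frac{p-1}{2-p}\ \ (p<2),\qquad \iota_B\log B\to1\ \ \text{for \eqref{eq:eyring}}.
\]
Thus, for extreme $\sigma$ and large $B$, the number $\iota_B$ is as small as we wish, and $B\iota_B\to\infty$.

Take $c=1/(\gamma c_B)$ in \eqref{eq:Sigma}, so that $D\Sigma(0)=a_B$. For large $|y|$, we have $|D^j\sigma(y)|\le N_{j,\sigma}\,\mu_1(|y|^2)|y|^{1-j}$. Also, $c_B$ is comparable to $\mu_1(B^2)$. Hence, for large $B$, Step 1 applies with $\iota=\iota_B/2$, $\Lambda_1=3$, and $\beta=O(1/B)$. In particular, $\beta^2/\iota\to0$.

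Write the equation as $v_t-a_Bv_{zz}=(D\Sigma(v_z)-a_B)v_{zz}$. The solution operator of the left-hand side at time $s$ is $G_{\iota_Bs}A_{\varphi,s}$, and it increases $\|v_z\|_{L_\infty}$ by a factor of at most $\sqrt2$. Fix $s_*>0$. By \eqref{eq:energy}, Duhamel's formula, and a continuity argument, for large $B$ and all $s\le s_*$ we have
\begin{equation}\label{eq:step}
\|v(s)-G_{\iota_Bs}A_{\varphi,s}v(0)\|_3=O(1/B),\qquad \|v_z(s)\|_{L_\infty}+E(s)^{1/2}\le N_{s_*}(H_1+1),
\end{equation}
uniformly in $\varphi$ and in the datum.

\emph{Step 3: switching.} Let the shift in \eqref{eq:gamma} move along a segment between two given values during a time $T_0$. We use a smooth parametrization which is constant near both ends. The constants $\iota,\Lambda_1,\beta$ in Step 1 depend on the size of the two values, but not on $T_0$. By \eqref{eq:energy} and the equation, for small $T_0$ the solution exists on $[0,T_0]$ and satisfies
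\begin{equation}\label{eq:switch}
\|v(t)-v(0)\|_3=O(T_0),\qquad \|v_z(t)\|_{L_\infty}+E(t)^{1/2}\le N(H_1+1),
\end{equation}
where $N$ is an absolute constant.

\emph{Step 4: conclusion.} Write \eqref{eq:M} as $G_\tau A_{\varphi_k,s_k}\cdots A_{\varphi_1,s_1}$. The times $s_i$ do not depend on $\lambda$. For all extreme $\sigma$ and large $B$, we have $\iota_B\sum s_i<\tau$, so there is $s_0\in(0,\tau)$ with
\[
(1+2\iota_B)s_0+\iota_B\sum_{i=1}^ks_i=\tau .
\]
We apply Step 2 successively to the pairs $(\varphi_1,s_1),\dots,(\varphi_k,s_k),(0,s_0),(\pi/2,s_0)$. Since $A_{\pi/2,s_0}A_{0,s_0}=G_{s_0}$, the product of the linear operators in \eqref{eq:step} is exactly $\M_{L,\lambda}$. We use Step 3 to pass from $b_0$ to the first shift, between consecutive shifts, and from the last shift to $b_1$. The resulting shift depends smoothly on $\lambda$, and its duration does not depend on $\lambda$.

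The number of steps is fixed. The second bounds in \eqref{eq:step} and \eqref{eq:switch} therefore control all intermediate states independently of $B$ and $T_0$. The linear operators are bounded in $\|\cdot\|_3$ uniformly in $B$. Hence the total error is at most a constant times the sum of the errors of the individual steps. It is at most $\varepsilon_0$ if we first take $B$ large and then $T_0$ small.
\end{proof}

\end{document}
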